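# A short proof that subcubic graphs need almost linear hub labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosowski, Uznański and Viennot proved that some $n$-vertex graphs of maximum degree 3 need hub labels of average size $n/2^{O(\sqrt{\log n})}$. We give a self-contained one-page proof. The graph is unweighted and has maximum degree 3 by definition. Its relevant shortest paths are unique because a cheapest choice of coins is unique, and these paths inject into the entries of any hub labeling.

## 1. Introduction

Graphs are undirected and unweighted unless stated otherwise, and logarithms are to base 2. A *hub labeling* [CHKZ] gives each vertex $u$ a set $S_u$ of vertices. It must satisfy one condition: whenever $a$ and $b$ are connected, some vertex of $S_a\cap S_b$ lies on a shortest $a$–$b$ path. An *entry* of the labeling is an ordered pair $(u,h)$ with $h\in S_u$.

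We prove the main theorem of Kosowski, Uznański and Viennot [KUV, Theorem 1.1] in the following explicit form.

**Theorem 1.** *For every $n\ge2$ there is a connected $n$-vertex graph of maximum degree at most 3 in which every hub labeling satisfies*
$$\frac1n\sum_u|S_u|\ \ge\ \frac{n}{2^{16\sqrt{\log n}}}.$$

### Previous results

Before [KUV], the best lower bound for sparse graphs was about $\sqrt n$ [GPPR]. The bound of [KUV] remains the strongest known; see Wang [W] for a recent account. The same paper shows that improving it to $n/2^{o(\sqrt{\log n})}$ would give denser Ruzsa–Szemerédi graphs than Behrend's construction does.

The only earlier proof of the full theorem that I know is the original one. It has four parts.

1. Build a weighted layered graph of large degree, with edge weights $A+\delta^2$, where $\delta$ is the change in one coordinate.
2. Show that a large $A$ rules out extra edges, and use convexity to find the shortest paths.
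3. Attach two binary trees to each vertex and replace weighted edges by paths. Then show that distances and uniqueness survive this conversion.
4. Enlarge each hub set to a subtree of a shortest-path tree, losing a factor of the diameter, and count midpoints.

Two later constructions are closely related.

* Kopelowitz, Korin and Roditty [KKR] remove the weights by using large progression-free sets. For fixed $k$ they get total size $n^2/2^{O_k(\sqrt{\log n})}$ with $O(n^{1+1/k})$ edges, and $n^{2-1/k-o(1)}$ with $O(n)$ edges. Their paths have constant length, so their bounds also hold for approximate distances.
* Vassilevska Williams, Xu and Xu [VXX] build on Hesse [H] and on Bodwin and Hoppenworth [BH]. For each fixed $\varepsilon>0$ they construct digraphs with $O(n)$ edges whose diameter stays polynomial after adding $O(n^{2-\varepsilon})$ shortcuts.

Neither of these statements gives Theorem 1.

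### What is new, and what is borrowed

The contribution is the proof in Section 2. It uses one graph and no outside theorem. It needs no edge weights, tree gadgets, subdivision, transfer between metrics, enlarged hub sets, diameter bound or progression-free sets.

The vectors $(e_j,t)$ and their unique subset sums come from [VXX]. Layers in which a path takes or skips a single vector come from [BH]. Making a path repeat the same displacement in its two halves is the midpoint idea of [KUV], also used in [KKR]. Splitting vertices to lower the degree is standard, and so is charging unique paths to stored pairs [H].

The new step is to list the vectors of [VXX] *twice*, each on its own pair of layers. The subset sums stay unique, the degree is 3, and either half of a chosen path determines the whole path. The lower bound then follows from an injection.

Section 3, which is not needed for Theorem 1, improves the constant 16 to $4+o(1)$ and extends the bound to reachability. It also recovers the other lower bounds of [KUV].

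## 2. Proof of Theorem 1

Fix integers $d\ge1$ and $s\ge2$, and put
$$m=d(s-1),\qquad \Gamma=\mathbb Z_{2s}^{\,d}\times\mathbb Z_{ds^2}.$$

### Step 1: Coins

A *coin* of colour $j\in\{1,\dots,d\}$ and value $t\in\{1,\dots,s-1\}$ is the element $(e_j,t)\in\Gamma$, where $e_j$ is the $j$th unit vector. List all $m$ coins, and then list them all again. Call the resulting sequence $g_1,\dots,g_{2m}$.

For $v\in\{0,\dots,s-1\}^d$, let $I_v\subseteq\{1,\dots,2m\}$ be the set of all positions that hold a coin $(e_j,t)$ with $t\le v_j$. Thus $I_v$ takes exactly $v_j$ coins of colour $j$ from each half of the list.

**Claim.** *If $I\subseteq\{1,\dots,2m\}$ and $\sum_{k\in I}g_k=\sum_{k\in I_v}g_k$, then $I=I_v$.*

The sum records the number of coins of each colour and their total value. These are at most $2(s-1)<2s$ and $ds(s-1)<ds^2$ respectively, so nothing wraps around. Hence $I$ has the same colour counts and the same total value as $I_v$. But $I_v$ is the unique cheapest set with these colour counts: within each colour, every coin it takes is strictly cheaper than every coin it leaves. This proves the claim.

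(For example, in the list $1,2,3,1,2,3$, four coins of total value 6 must be $1,2,1,2$.)

### Step 2: The graph

The graph $G$ has vertex set $\Gamma\times\{1,\dots,4m\}$, and the vertex $(x,i)$ lies in *layer* $i$. For every $x\in\Gamma$ there are edges of two kinds:
$$
\begin{aligned}
&\text{rail edges:} && (x,i)\sim(x,i+1) && (1\le i<4m),\\
&\text{switches:} && (x,2k-1)\sim(x+g_k,2k) && (1\le k\le 2m).
\end{aligned}
$$
Every vertex meets one switch and at most two rail edges, so the maximum degree is 3.

All edges join consecutive layers. So a path from layer 1 to layer $4m$ has at least $4m-1$ edges, with equality exactly when it always moves forward. A forward path is specified by its start $(x,1)$ and the set $I$ of indices $k$ at which it takes a switch. It ends at $\bigl(x+\sum_{k\in I}g_k,\ 4m\bigr)$.

Let $P(x,v)$ be the forward path with start $(x,1)$ and switch set $I_v$. By the Claim, **$P(x,v)$ is the unique shortest path between its ends.**

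### Step 3: The injection

Take any hub labeling. Let $P=P(x,v)$ run from $a$ to $b$. By uniqueness, some $h\in S_a\cap S_b$ lies on $P$. Charge $(x,v)$ to the entry $(u,h)$, where $u\in\{a,b\}$ is the end farther from $h$.

This entry determines $(x,v)$. The part of $P$ between $u$ and $h$ is the only shortest $u$–$h$ path, since another one could be spliced into $P$. So the entry determines this part. The part contains a whole half of $P$, either layers $1,\dots,2m$ or layers $2m+1,\dots,4m$. Counting the switches of each colour taken in that half gives $v$. Then $v$ and the end $u$ give $x$.

There are $|\Gamma|s^d$ pairs $(x,v)$, and they are charged to distinct entries. Therefore
$$\sum_u|S_u|\ \ge\ |\Gamma|\,s^d\ \ge\ s^{2d}.\tag{1}$$

### Step 4: Parameters

If $n\le2^{64}$, then $n^2/2^{16\sqrt{\log n}}\le1$, and a path on $n$ vertices proves the theorem. Otherwise put $d=\lfloor\sqrt{\log n}\rfloor-3$ and $s=2^d$. The coins $(e_j,1)$ and $(e_1,2)$ generate $\Gamma$, so $G$ is connected. Since $2d\le 2^d$,
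$$|V(G)|=4m|\Gamma|\le(2d)^2\,2^{d^2+4d}\le2^{(d+3)^2}\le n.$$

Bring the number of vertices up to exactly $n$ by attaching a pendant path to a vertex of layer 1, which has degree 2. This creates no new path between old vertices, so Step 3 still applies. By (1),
$$\sum_u|S_u|\ \ge\ 2^{2d^2}\ \ge\ 2^{2(\sqrt{\log n}-4)^2}\ \ge\ \frac{n^2}{2^{16\sqrt{\log n}}}.\qquad\blacksquare$$

## 3. Further consequences of the same graph

Before padding, $G$ has
$$N(d,s)=4m|\Gamma|=4d^2s^2(s-1)(2s)^d$$
vertices. By (1), every hub labeling of it has average size at least $s^d/(4m)$.

### 3.1 The two-parameter form

Theorem 2.1 of [KUV] gives, for positive integers $b$ and $\ell$, a graph of maximum degree 3 with $2^{b\ell+\Theta(b+\log\ell)}$ vertices and average hub set size at least $2^{b\ell-O(b+\ell)}$.

For $b=1$ this bound is trivial. For $b\ge2$, take $d=\ell$ and $s=2^{b-1}$. Then
$$N(d,s)=2^{b\ell}\cdot\ell^2\,4^b\,(2^{b-1}-1)
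\qquad\text{and}\qquad
\frac{s^d}{4m}\ge\frac{2^{b\ell-\ell-b}}{2\ell},$$
as required.

### 3.2 A better constant

Let $n$ be large. Take $d=\lceil2\sqrt{\log n}\rceil$, and let $s$ be the largest integer with $N(d,s)\le n$. Since $\log N(d,s)=(d+3)\log s+O(d)$, we have $\log s=\frac12\sqrt{\log n}+O(1)$. In particular $d/s\to0$. Hence $N(d,s+1)/N(d,s)\to1$, and so $N(d,s)=(1-o(1))n$. Also
$$\frac{N(d,s)^2}{|\Gamma|s^d}=16m^2\cdot2^d\,ds^2\le16\,d^3s^42^d=O\!\left(2^{4\sqrt{\log n}}\log^{3/2}n\right).$$
After padding to $n$ vertices, (1) gives average hub set size
$$\Omega\!\left(\frac{n}{2^{4\sqrt{\log n}}\,\log^{3/2}n}\right).$$

### 3.3 Reachability

A *2-hop reachability labeling* of a digraph gives each vertex $u$ a set $\mathrm{Out}(u)$ of vertices reachable from $u$ and a set $\mathrm{In}(u)$ of vertices that reach $u$. It requires $\mathrm{Out}(a)\cap\mathrm{In}(b)\neq\emptyset$ whenever $a$ reaches $b$.

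Direct every edge of $G$ towards the higher layer, and direct the pendant path away from $G$. Then $P(x,v)$ is the only directed path between its ends. Step 3 applies with $\mathrm{Out}(a)$ and $\mathrm{In}(b)$ in place of $S_a$ and $S_b$, and with "directed path" in place of "shortest path". So the same bounds hold for 2-hop reachability labelings of acyclic digraphs of maximum total degree 3.

### 3.4 The Sum-Index reduction

In the Sum-Index problem, Alice and Bob both know a string $X\in\{0,1\}^{\mathbb Z_n}$. Alice also holds $i$ and Bob holds $i'$, where $0\le i,i'<n$. Each sends one message to a referee, who must output $X_{i+i'}$. Let $\mathrm{SI}(n)$ be the least possible maximum message length.

A *distance labeling scheme* assigns bit strings to vertices so that the distance between two vertices, possibly infinite, can be computed from their two strings alone. We recover [KUV, Theorem 1.6] by their method of cutting paths in the middle.

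**Theorem 2.** *If the $n$-vertex graphs of maximum degree at most 3 have a distance labeling scheme with labels of at most $\lambda\ge1$ bits, then $\mathrm{SI}(n)\le2^{O(\sqrt{\log n})}\lambda$.*

*Proof.* Assume $n>2^{64}$, and let $G$ be the padded graph of Step 4. Put $q=s/2$ and $K=\lceil n/q^d\rceil=2^{O(\sqrt{\log n})}$. For an integer vector $y$, put $\rho(y)=\sum_jy_jq^{j-1}$. Write
$$i=\alpha q^d+\rho(a),\qquad i'=\beta q^d+\rho(b),$$
with $0\le\alpha,\beta<K$ and $a,b\in\{0,\dots,q-1\}^d$.

For each $0\le\gamma<2K$, both players form the same subgraph $G_\gamma$ of $G$ and compute the same labeling of it. The subgraph is obtained as follows. For each $x=(y,r)\in\Gamma$, with $y\in\{0,\dots,2s-1\}^d$, delete the rail edge $(x,2m)\sim(x,2m+1)$ if $X_{\gamma q^d+\rho(y)}=0$.

Let $\mathbf q=(q,\dots,q)$. Alice sends $i$ and the label of $((2a-\mathbf q,0),1)$ in every $G_\gamma$. Bob sends $i'$ and the labels of $((2b+\mathbf q,r),4m)$ for every $r\in\mathbb Z_{ds^2}$ in every $G_\gamma$. Each message has $O(Kds^2\lambda+\log n)=2^{O(\sqrt{\log n})}\lambda$ bits.

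The referee computes $v=b-a+\mathbf q\in\{1,\dots,s-1\}^d$ and considers the path $P=P((2a-\mathbf q,0),v)$. Its first $d$ coordinates are $a+b$ in layer $2m$ and $2b+\mathbf q$ in layer $4m$. So the referee has the labels of both its ends in $G_{\alpha+\beta}$.

By uniqueness, these ends are at distance $4m-1$ in $G_{\alpha+\beta}$ exactly when the middle edge of $P$ survives. That happens exactly when the bit of $X$ at position $(\alpha+\beta)q^d+\rho(a+b)=i+i'$ equals 1. ∎
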